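\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\cf}{\operatorname{cf}}
\newcommand{\lh}{\ell g}
\newcommand{\cat}{{}^\frown}
\newcommand{\PR}{\mathrm{Pr}}
\newcommand{\bc}{\mathbf c}
\newcommand{\bd}{\mathbf d}
\newcommand{\bi}{\mathbf i}
\newcommand{\stage}[1]{\par\medskip\noindent\underline{Stage #1}:}

\begin{document}

\title{A short proof of the colouring existence theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of $\PR_1(\lambda,\lambda,\lambda,\theta)$ for $\theta$ regular and $\lambda>\theta^+$ the successor of a regular cardinal. It yields Shelah's colouring existence theorem, and also Rinot's theorem on non-reflecting stationary sets.
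\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

\subsection{Background}

The colourings considered here come from Todor\v{c}evi\'c's walks on ordinals \cite{To87}; for the early results on $\PR_1$ see \cite[Ch.III, \S4]{Sh:g}. Let $\theta,\theta_0,\theta_1$ be infinite regular cardinals. Shelah proved $\PR_1(\theta^{++},\theta^{++},\theta^{++},\theta)$ in \cite{Sh:572}. In \cite[2.5]{Sh:1027}, motivated by the topological work \cite{JuSh}, he proved $\PR_1(\lambda,\lambda,\lambda,(\theta_0,\theta_1))$ when $\theta_0<\theta_1$ and $\lambda>\theta_1^+$ is the successor of a regular cardinal. Independently, Rinot \cite{Ri14} obtained the stronger result that $\PR_1(\lambda,\lambda,\lambda,\theta)$ holds for each regular $\lambda>\theta^+$ with a non-reflecting stationary set of ordinals of cofinality $\ge\theta$. The later papers \cite{Sh:1163} and \cite{RZ23} reach $\lambda=\theta^+$ under hypotheses beyond ZFC.

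\subsection{Results}

We give a new proof of the following; see Definition \ref{pr} for the notation.

\begin{theorem}\label{main}
Let $\theta<\partial$ be infinite regular cardinals and $\lambda=\partial^+$.

\noindent
1) $\PR_1(\lambda,\lambda,\lambda,\theta)$ holds. Hence so does $\PR_1(\lambda,\lambda,\lambda,(\theta_0,\theta_1))$ for all $\theta_0,\theta_1\le\theta$.

\noindent
2) $\PR_{0,0}(\lambda,\lambda,\lambda,(\aleph_0,\theta))$ holds.
\end{theorem}

Part (1) contains \cite[2.2, 2.5]{Sh:1027}. Taking $\theta=\kappa^+$ and $\lambda\in\{\kappa^{+3},\kappa^{+4}\}$ gives \cite[0.1, 1.11(1)]{Sh:1027}. In fact we prove Rinot's theorem (Theorem \ref{col}), which costs one more sentence. The only results quoted are Fodor's lemma and the Ulam--Solovay theorem that a stationary subset of a regular uncountable $\mu$ splits into $\mu$ stationary sets.

\begin{remark}
The hypothesis of \cite[2.5]{Sh:1027} is printed as $\lambda\ge\theta_1^+$, a misprint for $\lambda>\theta_1^+$. The proof there begins from the strict inequality and uses it, and the introduction of \cite{Sh:1163} quotes the theorem with the strict inequality. The case $\lambda=\theta_1^+$ would answer Question 0.3(2), which \cite{Sh:1027} leaves open. That case is not claimed here.
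\end{remark}

The plan of the proof is that of \cite[\S\S1,2]{Sh:572}: label the points of a walk by ordinals below $\theta^+$, make the relevant walks meet at one ordinal $\delta$, and apply an auxiliary function to the sequence of labels. The device of selecting a pair of entries at which a two-place function is largest is also found there. From \cite{Sh:1027} we take the idea of decoding the least label above a threshold by a partition into stationary sets. Placing the largest label in a segment shared by all the walks is used in \cite{Sh:1027}, \cite{Sh:1163} and \cite{RZ23}.

The simplification is Claim \ref{cut}, which to my knowledge is new. It compares only \emph{consecutive running maxima} of the labels. Just one such pair straddles $\delta$, and a counting argument makes it the selected pair. Its lower end then serves both as the threshold and as the point from which we count the steps to $\delta$. So we recover $\delta$ itself, and get all $\lambda$ colours at once.

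This replaces the analysis of five segments by two interacting labellings in \cite{Sh:1027}. It removes the separate step that raises the number of colours to $\lambda$ in \cite{Sh:572}, \cite{Sh:1027}, \cite{Sh:1163} and \cite{RZ23}. We also need no $\Delta$-systems, oscillations, club guessing, non-saturation of filters, or strong colouring of a smaller cardinal.

\section{Definitions and basic connections}

\begin{notation}
The length of a finite sequence $\eta$ is $\lh(\eta)$, and its places are $0,\dots,\lh(\eta)-1$. The set of finite sequences from $a$ is ${}^{\omega>}a$. For regular $\theta<\mu$ we put $S^\mu_\theta=\{\delta<\mu:\cf(\delta)=\theta\}$.
\end{notation}

\begin{definition}[{\cite[1.1, 1.2]{Sh:1027}}]\label{pr}
A \emph{$(\theta_0,\theta_1)$-array} consists of ordinals $\bi_0<\theta_0$, $\bi_1<\theta_1$ and pairwise distinct ordinals $\zeta^\iota_{\alpha,i}<\lambda$, indexed by $\iota<2$, $\alpha<\lambda$, $i<\bi_\iota$.

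\noindent
1) $\PR_1(\lambda,\lambda,\sigma,(\theta_0,\theta_1))$ says that some $\bc:[\lambda]^2\to\sigma$ has the following property. For every such array and every $j<\sigma$ there are $\alpha_0<\alpha_1<\lambda$ with
\[
\bc\{\zeta^0_{\alpha_0,i_0},\zeta^1_{\alpha_1,i_1}\}=j
\quad\text{for all } i_0<\bi_0,\ i_1<\bi_1.
\]
The pair $(\theta,\theta)$ is abbreviated to $\theta$.

\noindent
2) In $\PR_{0,0}(\lambda,\lambda,\sigma,(\theta_0,\theta_1))$ we are given colours $\langle j_i:i<\bi_0\rangle$ in place of $j$, and the value required in the display is $j_{i_0}$.
\end{definition}

The two properties are connected by a standard coding, as in \cite[1.8]{Sh:1027}.

\begin{claim}\label{code}
If $\lambda=\partial^+>\theta\ge\aleph_0$, then $\PR_1(\lambda,\lambda,\lambda,(\aleph_0,\theta))$ implies $\PR_{0,0}(\lambda,\lambda,\lambda,(\aleph_0,\theta))$.
\end{claim}

\begin{proof}
Let $\bc$ witness the first property. Fix distinct sets $A_\zeta\subseteq\partial$ for $\zeta<\lambda$. Let $\langle(u_j,p_j):j<\lambda\rangle$ list the pairs $(u,p)$ with $u\subseteq\partial$ finite and $p:\mathcal P(u)\to\lambda$. For $\zeta<\zeta'$ put $\bc'\{\zeta,\zeta'\}=p_j(A_\zeta\cap u_j)$, where $j=\bc\{\zeta,\zeta'\}$.

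Let an array and colours $\langle j_i:i<\bi_0\rangle$ be given. For each $\alpha$ there is a finite $u\subseteq\partial$ such that the sets $v_i=A_{\zeta^0_{\alpha,i}}\cap u$, for $i<\bi_0$, are distinct. Keeping $\lambda$ of the indices $\alpha$, we may assume that $u$ and the $v_i$ do not depend on $\alpha$, and that $\zeta^0_{\alpha_0,i_0}<\zeta^1_{\alpha_1,i_1}$ whenever $\alpha_0<\alpha_1$. Take $j$ such that $u_j=u$ and $p_j(v_i)=j_i$ for all $i<\bi_0$. Any $\alpha_0<\alpha_1$ that work for $\bc$ and $j$ work for $\bc'$ and $\langle j_i:i<\bi_0\rangle$.
\end{proof}

For the rest of this section, $\theta<\lambda$ are infinite regular cardinals, and $S\subseteq\{\delta<\lambda:\cf(\delta)\ge\theta\}$ is \emph{non-reflecting}. This means that each limit $\beta<\lambda$ has a club $e_\beta$ disjoint from $S$. Fix such clubs, and put $e_{\beta+1}=\{\beta\}$ for all $\beta<\lambda$.

\begin{definition}[\cite{To87}]\label{walk}
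For $\alpha\le\beta<\lambda$, the \emph{walk} from $\beta$ to $\alpha$ is the finite decreasing sequence $\rho(\beta,\alpha)$ given by
\[
\rho(\alpha,\alpha)=\langle\rangle,\qquad
\rho(\beta,\alpha)=\langle\beta\rangle\cat\rho(\min(e_\beta\setminus\alpha),\alpha)
\quad\text{for }\beta>\alpha.
\]
\end{definition}

We need one well-known fact about walks.

\begin{observation}\label{pass}
If $\delta\in S$ and $t\subseteq(\delta,\lambda)$ has size $<\theta$, then there is an ordinal $m(t,\delta)<\delta$ such that
\[
\rho(\beta,\alpha)=\rho(\beta,\delta)\cat\rho(\delta,\alpha)
\quad\text{whenever }\beta\in t\text{ and }m(t,\delta)<\alpha<\delta.
\]
In particular, $\delta$ then occurs in $\rho(\beta,\alpha)$, at place $\lh(\rho(\beta,\delta))$.
\end{observation}

\begin{proof}
For $\gamma>\delta$ the set $e_\gamma\cap\delta$ is bounded in $\delta$. Indeed, it is empty if $\gamma$ is a successor, and otherwise $e_\gamma$ is closed and omits $\delta$. Fewer than $\theta\le\cf(\delta)$ ordinals $\gamma$ occur in the walks $\rho(\beta,\delta)$ with $\beta\in t$. Let $m(t,\delta)<\delta$ bound $e_\gamma\cap\delta$ for all of them. For these $\gamma$ and for $m(t,\delta)<\alpha<\delta$ we have $\min(e_\gamma\setminus\alpha)=\min(e_\gamma\setminus\delta)$. So the walk from $\beta$ to $\alpha$ follows the walk to $\delta$ until it reaches $\delta$.
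\end{proof}

\section{The colouring}

We shall arrange that all walks from one given set to another pass through a single $\delta$ of the desired colour. The labels along such a walk form a sequence $\eta\cat\nu$, where $\nu$ begins at $\delta$. The task is to recover $\lh(\eta)$ from $\eta\cat\nu$, and the next claim does this.

Say that a finite sequence $\eta$ of ordinals has \emph{type} $(x,k)$ if its largest entry is $x$ and the first occurrence of $x$ is at place $\lh(\eta)-k$. Adding entries smaller than $x$ at the front does not change the type.

\begin{claim}\label{cut}
Let $\theta$ be an infinite regular cardinal. There is $\bd:{}^{\omega>}(\theta^+)\to\omega$ for which (A) implies (B):
\begin{enumerate}
\item[(A)] $X\subseteq\theta^+$ is unbounded, $k<\omega$, and $a_x\in[\theta^+]^{<\theta}$ for $x\in X$.
\item[(B)] There is $\xi<\theta^+$ such that for every $b\in[\theta^+]^{<\theta}$ some $x\in X\cap\xi$ satisfies the following: if $\eta\in{}^{\omega>}a_x$ has type $(x,k)$ and $\xi$ occurs in $\nu\in{}^{\omega>}b$, then $\bd(\eta\cat\nu)=\lh(\eta)$.
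\end{enumerate}
\end{claim}

\begin{proof}
Fix injections $f_y:y\to\theta$ for $y<\theta^+$. Fix also $H:\theta^+\to\omega$ taking each value on a stationary subset of $S^{\theta^+}_\theta$.

A \emph{jump} of $\varrho\in{}^{\omega>}(\theta^+)$ is a pair $(x,y)$ such that, for some $0<\ell<\lh(\varrho)$,
\[
x=\max\{\varrho(n):n<\ell\}<\varrho(\ell)=y.
\]
Its \emph{weight} is $f_y(x)$. If $\varrho$ has no jumps, let $\bd(\varrho)=0$. Otherwise let $(x,y)$ be the first jump of largest weight, and put
\[
\bd(\varrho)=(\text{the first place of $x$ in $\varrho$})+H(\text{the least entry of $\varrho$ greater than $x$}).
\]

Assume (A). For $a\in[\theta^+]^{<\theta}$ let
\[
w(a)=\sup\{f_y(x)+1: x<y\text{ are in }a\}<\theta.
\]
Shrinking $X$, we may assume that $w(a_x)$ has the same value $\varepsilon_0$ for all $x\in X$. Choose $\xi\in S^{\theta^+}_\theta$ with $H(\xi)=k$ and $\sup(X\cap\xi)=\xi$.

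Given $b$, let $\varepsilon=\max\{\varepsilon_0,w(b)\}$. Since each $f_y$ is injective and $\theta$ is regular, the set
\[
(b\cap\xi)\ \cup\bigcup_{y\in b\setminus\xi}\{z<\xi:f_y(z)<\varepsilon\}
\]
has size $<\theta=\cf(\xi)$. Choose $x\in X\cap\xi$ greater than all its members.

Let $\eta,\nu$ be as in (B). Each entry of $\nu$ is either $<x$ or $\ge\xi$, so $\xi$ is the least entry of $\eta\cat\nu$ greater than $x$. Let $y$ be the first entry of $\nu$ that is $\ge\xi$. Then $(x,y)$ is a jump of $\eta\cat\nu$, and its weight is $\ge\varepsilon$ by the choice of $x$. Every earlier jump has both ends in $\eta$, and every later jump has both ends in $\nu$, so all other jumps have weight $<\varepsilon$. Thus $(x,y)$ is the jump used to compute $\bd$, and
\[
\bd(\eta\cat\nu)=(\lh(\eta)-k)+H(\xi)=\lh(\eta).\qedhere
\]
\end{proof}

\begin{theorem}\label{col}
Let $\theta,\lambda$ be infinite regular cardinals with $\theta^+<\lambda$. Let $S\subseteq\{\delta<\lambda:\cf(\delta)\ge\theta\}$ be stationary and non-reflecting. Then some $\bc:[\lambda]^2\to\lambda$ has the following property. For any pairwise disjoint $t_\alpha\in[\lambda]^{<\theta}$ $(\alpha<\lambda)$ and any $j<\lambda$, there are $\alpha_0<\alpha_1<\lambda$ such that
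\[
\zeta_0<\zeta_1\ \text{ and }\ \bc\{\zeta_0,\zeta_1\}=j
\quad\text{for all }(\zeta_0,\zeta_1)\in t_{\alpha_0}\times t_{\alpha_1}.
\]
\end{theorem}

\begin{proof}
We use $\rho$, $m$ and $\bd$ from \ref{walk}, \ref{pass} and \ref{cut}.

\stage{A} The definition of $\bc$.

Fix $h:\lambda\to\lambda$ such that $S_i=\{\gamma\in S:h(\gamma)=i\}$ is stationary for every $i<\lambda$. The \emph{label} of $\gamma$ is $h(\gamma)$ if $h(\gamma)<\theta^+$, and is $0$ otherwise. Let $\rho^*(\beta,\alpha)$ be the sequence of labels of the entries of $\rho(\beta,\alpha)$. For $\alpha<\beta$ put
\[
\bc\{\alpha,\beta\}=h\big(\rho(\beta,\alpha)(\ell)\big),
\quad\text{where }\ell=\bd(\rho^*(\beta,\alpha)).
\]
If $\ell$ is not a place of the walk, let the colour be $0$.

Let $\langle t_\alpha:\alpha<\lambda\rangle$ and $j$ be given. Passing to a subsequence, we may assume that $t_\alpha\subseteq(\alpha,\lambda)$. Let $E$ be the club of limit $\gamma<\lambda$ such that $t_\alpha\subseteq\gamma$ for all $\alpha<\gamma$.

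\stage{B} The ordinal $\delta$ and the walks down to it.

By Fodor's lemma and $\theta^+<\lambda$, there are a stationary $U\subseteq S$ and ordinals $m_*<\lambda$, $i_*<\theta^+$ such that:
\begin{enumerate}
\item[$(*)_1$] if $\beta\in U$, then $m(t_\beta,\beta)=m_*$, and for $\zeta\in t_\beta$ all entries of $\rho^*(\zeta,\beta)$ are $<i_*$.
\end{enumerate}
Let $g(\gamma)$ be the least member of $U$ greater than $\gamma$. By Fodor's lemma again, for each $i<\theta^+$ there is $m_i<\lambda$ such that:
\begin{enumerate}
\item[$(*)_2$] $m(\{g(\gamma)\},\gamma)=m_i$ for unboundedly many $\gamma\in S_i$.
\end{enumerate}
Since $S_j$ is stationary and $\theta^+<\lambda$, we can fix $\delta\in S_j$ such that:
\begin{enumerate}
\item[$(*)_3$] $\delta>m_*$, and for every $i<\theta^+$ we have $\delta>m_i$ and $\delta=\sup(\delta\cap E\cap S_i)$.
\end{enumerate}
Let $X$ be the set of $x\in[i_*,\theta^+)$ for which there is $\beta_x\in U$, $\beta_x>\delta$, such that $x$ is the largest entry of $\rho^*(\beta_x,\delta)$. Fix such a $\beta_x$ for each $x\in X$.

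The set $X$ is unbounded in $\theta^+$. Indeed, given $i\in[i_*,\theta^+)$, take $\gamma>\delta$ as in $(*)_2$. As $m_i<\delta<\gamma$, the walk from $g(\gamma)\in U$ to $\delta$ contains $\gamma$, so its largest label is at least $i$.

For $x\in X$ let $(x,k_x)$ be the type of $\rho^*(\beta_x,\delta)$. Shrink $X$ to an unbounded set on which $k_x$ has a constant value $k$. For $\zeta\in t_{\beta_x}$ we have $\rho^*(\zeta,\delta)=\rho^*(\zeta,\beta_x)\cat\rho^*(\beta_x,\delta)$, because $m_*<\delta<\beta_x$. By $(*)_1$ the entries of the first factor are $<i_*\le x$. Hence:
\begin{enumerate}
\item[$(*)_4$] if $x\in X$ and $\zeta\in t_{\beta_x}$, then $\rho^*(\zeta,\delta)$ has type $(x,k)$.
\end{enumerate}
We may also assume:
\begin{enumerate}
\item[$(*)_5$] for each $\xi<\theta^+$, the ordinal $s_\xi=\sup\{m(t_{\beta_x},\delta):x\in X\cap\xi\}$ is $<\delta$.
\end{enumerate}
This is automatic if $\cf(\delta)>\theta$, the only case needed for Theorem \ref{main}. If $\cf(\delta)=\theta$, then one ordinal below $\delta$ bounds $m(t_{\beta_x},\delta)$ for $\theta^+$ many $x\in X$, and we keep only those $x$.

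\stage{C} The choice of $\alpha_0$ and $\alpha_1$.

For $x\in X$ let $a_x$ be the set of entries of the sequences $\rho^*(\zeta,\delta)$ with $\zeta\in t_{\beta_x}$, so $|a_x|<\theta$. Apply Claim \ref{cut} to $X$, $k$ and $\langle a_x:x\in X\rangle$ to get $\xi$.

By $(*)_3$ and $(*)_5$ there is $\gamma\in E\cap S_\xi$ with $s_\xi<\gamma<\delta$. Choose $\alpha_0<\gamma$ above both $s_\xi$ and $m(\{\delta\},\gamma)$. Then $t_{\alpha_0}\subseteq(\alpha_0,\gamma)$. So for each $\zeta\in t_{\alpha_0}$ the walk $\rho(\delta,\zeta)$ contains $\gamma$, and $\xi$ occurs in $\rho^*(\delta,\zeta)$.

Let $b$ be the set of entries of the sequences $\rho^*(\delta,\zeta)$ with $\zeta\in t_{\alpha_0}$, so $|b|<\theta$. Take $x\in X\cap\xi$ as in \ref{cut}(B) for this $b$, and put $\alpha_1=\beta_x$. Thus $\alpha_0<\delta<\alpha_1$.

Let $(\zeta_0,\zeta_1)\in t_{\alpha_0}\times t_{\alpha_1}$. Then $m(t_{\alpha_1},\delta)\le s_\xi<\zeta_0<\delta<\zeta_1$, so
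\[
\rho(\zeta_1,\zeta_0)=\rho(\zeta_1,\delta)\cat\rho(\delta,\zeta_0).
\]
The sequence $\eta=\rho^*(\zeta_1,\delta)\in{}^{\omega>}a_x$ has type $(x,k)$ by $(*)_4$, and $\xi$ occurs in $\nu=\rho^*(\delta,\zeta_0)\in{}^{\omega>}b$. Therefore $\bd(\rho^*(\zeta_1,\zeta_0))=\lh(\eta)$, which is the place of $\delta$ in $\rho(\zeta_1,\zeta_0)$. We conclude that $\bc\{\zeta_0,\zeta_1\}=h(\delta)=j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have $\theta^+\le\partial<\lambda$. Each limit $\beta<\lambda$ has a club of order type at most $\partial$ whose non-accumulation points are successor ordinals. Its accumulation points have cofinality $<\partial$. So the stationary set $S=S^\lambda_\partial$ is non-reflecting, and Theorem \ref{col} provides a colouring $\bc$.

Given a $(\theta,\theta)$-array, apply the property of $\bc$ to the sets $t_\alpha=\{\zeta^\iota_{\alpha,i}:\iota<2,\ i<\bi_\iota\}$. This proves part (1). Part (2) follows by Claim \ref{code}.
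\end{proof}

\end{document}
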